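\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lv}{{L^2_v}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
\allowdisplaybreaks

\begin{document}

\title[A Short Proof of Global Existence]{A Short Proof of Global Existence for the Non-cutoff Boltzmann Equation in Weighted Sobolev Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deng's theorem on global solutions near a Maxwellian to the non-cutoff Boltzmann equation with hard potential in the whole space. After a Fourier transform in both time and space, a single test function controls the whole macroscopic part of the solution. The theorem then follows from Plancherel's identity and the contraction principle. The proof uses no spectral analysis, moment equations, hypocoercive functional or time decay estimate, and it works in every dimension $d\ge2$. By a separate wave packet argument we also prove Deng's regularizing estimate for the linearized semigroup from $H(a^{-1/2})H^m_x$ to $H(a^{1/2})H^m_x$, with short time rate $t^{-1}$ in place of $t^{-2}$.
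\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near a global Maxwellian, collisions dissipate only the microscopic part of a solution to the Boltzmann equation. A global existence proof has to recover the macroscopic part from the transport term, and in the whole space this mechanism degenerates at low frequency. Deng \cite{Deng} handled the problem, for non-cutoff hard potentials and data without velocity regularity, by analyzing the spectrum of the linearized operator. In this article we replace that analysis with one elementary inequality.

\subsection{Equation}
Let $d\ge2$. The density $F(t,x,v)$, with $x,v\in\R^d$, solves
\[
F_t+v\cdot\nabla_xF=Q(F,F),\qquad
Q(F,G)=\int_{\R^d}\int_{\mathbb S^{d-1}}|v-v_*|^\gamma b(\cos\theta)\,(F'_*G'-F_*G)\,d\sigma dv_*.
\]
Primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma,
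\]
and $\theta$ is the angle between $v-v_*$ and $\sigma$.

\subsection{Collision kernel}
Throughout, $b$ is supported in $0\le\theta\le\pi/2$, and
\begin{equation}\label{kernel}
b(\cos\theta)\approx\theta^{-d+1-2s},\qquad 0<s<1,\qquad\gamma+2s\ge0.
\end{equation}

\subsection{Preliminary result}
Let $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $F=\mu+\mu^{1/2}f$. The Cauchy problem for $f$ is
\begin{equation}\label{BE}
f_t=Bf+\Gamma(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where
\[
\Gamma(f,g)=\mu^{-1/2}Q(\mu^{1/2}f,\mu^{1/2}g),\quad
Lf=\Gamma(\mu^{1/2},f)+\Gamma(f,\mu^{1/2}),\quad B=-v\cdot\nabla_x+L.
\]
The operator $L$ is symmetric, and $\Ker L$ is spanned by $\mu^{1/2}$, $v_j\mu^{1/2}$ and $|v|^2\mu^{1/2}$. Let $P$ be the orthogonal projection of $\Lv$ onto $\Ker L$, and put $f^\perp=f-Pf$. The conservation laws give $P\Gamma(f,f)=0$.

Following \cite{AHL,Deng}, consider the weight
\[
a(v,\eta)=\la v\ra^\gamma\big(1+|v|^2+|\eta|^2+|v\wedge\eta|^2\big)^s+K_0\la v\ra^{\gamma+2s}\ \ge1,
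\]
and the Sobolev space $V=H(a^{1/2})$ for the metric $|dv|^2+|d\eta|^2$; see \cite[Section 2.6]{Lerner}. We have $V\subset\Lv\subset V'=H(a^{-1/2})$. The Schwartz class $\Sch$ is dense in these spaces, and multiplication by a function of $v$ is bounded on them in terms of the sup norms of finitely many of its derivatives. As in \cite{Deng}, the constant $K_0$ is fixed large. Then the Weyl and standard quantizations of $a^{\pm1/2}$ are isomorphisms from $H(a^{\pm1/2})$ onto $\Lv$ (Section \ref{secK0}), so that $\|f\|_V\approx\|(a^{1/2})^wf\|_\Lv$.

We quote two estimates on the collision operator, both in the variable $v$ alone and both also quoted in \cite{Deng}. By Gressman and Strain \cite[Theorems 8.1 and 2.1]{GS}, under \eqref{kernel} there are $\nu_0,C>0$ such that
\begin{align}
-(Lf,f)_\Lv&\ge\nu_0\|f^\perp\|_V^2,\label{coer}\\
\|\Gamma(f,g)\|_{V'}&\le C\|f\|_\Lv\|g\|_V.\label{tri}
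\end{align}
They are stated in \cite{GS} with the norm $N^{s,\gamma}$, which is equivalent to that of $V$. This equivalence comes from \cite{AHL} when $d=3$, and Lemma \ref{norms} proves it for all $d$. By \eqref{tri}, $L:V\to V'$ is bounded. Since $\|Pf\|_V\lesssim\|f\|_\Lv$, the operator $A:=I-L$ satisfies
\begin{equation}\label{Acoer}
(Af,f)_\Lv\gtrsim\|f\|_V^2.
\end{equation}

\subsection{Main result}
For $m\in\R$ we abbreviate the spaces $L^2_vH^m_x$ and $H(a^{\pm1/2})H^m_x$ as
\[
\cH=H^m(\R^d_x;\Lv),\qquad\cV=H^m(\R^d_x;V),\qquad\cV'=H^m(\R^d_x;V').
\]
Let $e^{tB}$ be the solution semigroup of $f_t=Bf$; see Lemma \ref{energy} and Remark \ref{same}. Fix any $\delta>0$, and let $X$ be the space of $f\in\cH$ for which
\[
\|f\|_X^2=\delta\|f\|_\cH^2+\int_0^\infty\|e^{tB}f\|_\cH^2\,dt<\infty.
\]
Norms of this type were used in \cite{GMM}. A weak solution means a solution against test functions in $C_c^\infty((0,\infty);\Sch(\R^{2d}))$. Our main purpose is to prove the following theorem.

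\begin{Thm}\label{main}
Assume \eqref{kernel}, $d\ge2$ and $m>d/2$. There are $\varepsilon_0,C>0$ such that, whenever $\|f_0\|_X\le\varepsilon_0$, problem \eqref{BE} has a global weak solution $f\in C([0,\infty);\cH)$ with
\[
\|f\|_{L^\infty(0,\infty;\cH)}+\|f\|_{L^2(0,\infty;\cV)}\le C\|f_0\|_X.
\]
For every $T>0$, it is the only weak solution in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$.
\end{Thm}

This contains \cite[Theorem 1.3]{Deng}, where $d\ge3$ and uniqueness is proved among small solutions.

Global solutions near a Maxwellian without cutoff were first constructed by Gressman--Strain \cite{GS} on the torus and by Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY} in the whole space. The whole space proofs known to us control $Pf$ in one of two ways. The spectral method of \cite{Deng} locates the spectrum of $-iv\cdot\xi+L$, expands the small eigenvalues and deforms a contour. The energy method of Kawashima \cite{Kawashima} and Guo \cite{Guo} derives a system for the density, momentum, temperature and higher moments, and builds a modified energy from it; see \cite{Duan,Strain,DSU}. The closest work to ours is that of Cao and Carrapatoso \cite{CC}, in Fourier--Lebesgue spaces with $d=3$. They derive time-integrated linear estimates from such a modified norm and conclude by contraction. We use the same fixed point scheme.

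The simplification is in the linear estimate. A Fourier--Laplace transform turns $\partial_t+v\cdot\nabla_x$ into multiplication by $\lambda+iv\cdot\xi$. This multiplication is injective on the finite dimensional space $\Ker L$, so testing the equation against $(\lambda+iv\cdot\xi)Pf$ bounds all of $Pf$ at once. The loss at low frequency is $|(\lambda,\xi)|^{-1}$, which is locally square integrable in $d+1\ge3$ variables. That the equation determines $\nabla_{t,x}Pf$ from $f^\perp$ is Guo's observation \cite{Guo}. Related estimates are the space-time Poincar\'e inequality of \cite{AAMN} and the macroscopic resolvent estimate of \cite{CDL}.

In \cite{Deng}, global existence is deduced from a regularizing estimate for $e^{tB}$. Our proof does not need it, but it is the other principal result of that paper, so we prove it as well.

\begin{Thm}\label{reg}
Assume \eqref{kernel} and $d\ge2$. The generator of $e^{tB}$ on $L^2_{x,v}$ is the closure of $B|_{\Sch(\R^{2d})}$. Let $\Lambda$ be $a^{-1/2}(v,D_v)$ or $(a^{-1/2})^w$. There is $\kappa>0$ such that for $m\in\R$, $k\ge1$, $p\in[1,2]$, $f\in\cH$ and $t>0$,
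\[
\|e^{tB}f\|_\cV^2\le\frac{Ce^{-2\kappa t}}{t^{2k}}\|f\|_{\cV'}^2
+\frac{C}{(1+t)^{\frac d2(\frac2p-1)}}\|\Lambda f\|^2_{L^2_v(L^p_x)},
\]
with $C$ independent of $f$, $t$ and $p$.
\end{Thm}

The case $k\ge2$ is \cite[Theorem 1.2]{Deng}. Integrating over $t\ge1$ recovers the sufficient condition given there,
\[
\|f_0\|_X\lesssim\|f_0\|_\cH+\|\Lambda f_0\|_{L^2_v(L^p_x)},\qquad d\ge3,\quad1\le p<\tfrac{2d}{d+2}.
\]
For every $d\ge2$, Lemma \ref{decay} also gives $\|f_0\|_X\lesssim\|f_0\|_\cH+\||D_x|^{-1}f_0\|_{L^2_{x,v}}$.

The large time rate in Theorem \ref{reg} is the one in Strain \cite{Strain}. Short time smoothing in polynomially weighted spaces, with a loss of weight, was proved by H\'erau--Tonon--Tristani \cite{HTT}. Like \cite{AHL,HTT}, we rely on the positivity of Wick quantization. Three other known ideas enter: weights integrated along free transport \cite{MX}, almost diagonalization by wave packets \cite{Gro}, and a Leibniz rule for creation operators, as used for the Landau operator in \cite{LX}. We obtain the almost diagonalization of $L$ directly from \eqref{tri}, without computing the symbol of $L$.

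\subsection{Organization of the article}
Section \ref{sec2} contains two lemmas on the linearized equation, and Section \ref{sec3} deduces Theorem \ref{main} from them. Section \ref{sec4} proves Theorem \ref{reg} and is not used for Theorem \ref{main}. The Appendix reconciles the different definitions of the velocity norms.

\subsection{Notations}
We write $\la v\ra=(1+|v|^2)^{1/2}$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$. Functions are complex valued and $\Gamma$ is extended bilinearly. The inner products of $\Lv$ and $\cH$ also denote the pairings of $V'$ with $V$ and of $\cV'$ with $\cV$. The constants in $\lesssim$ and $\approx$ may depend on fixed parameters such as $d,b,\gamma,s,K_0,m,\delta$, but never on time or on the frequency variables.

\section{Estimate of the linearized Boltzmann operator}\label{sec2}

\subsection{Energy estimate}
The first lemma is standard. We derive it from two classical results of J.-L.~Lions \cite[Chapter XVIII]{DL}.
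\begin{itemize}
\item[(a)] If $u\in L^2(0,T;\cV)$ and $u_t\in L^2(0,T;\cV')$, then $u\in C([0,T];\cH)$ and $\frac d{dt}\|u\|_\cH^2=2\Re(u_t,u)_\cH$.
\item[(b)] If $M:\cV\to\cV'$ is bounded and $\Re(Mu,u)_\cH+\|u\|_\cH^2\gtrsim\|u\|_\cV^2$, then $u_t+Mu=g$ has a solution as in (a) for any $u(0)\in\cH$ and $g\in L^2(0,T;\cV')$.
\end{itemize}

\begin{Lem}\label{energy}
Let $m\in\R$ and $T>0$.

(1) If $f\in L^2(0,T;\cV)$ and $h:=f_t+v\cdot\nabla_xf\in L^2(0,T;\cV')$, then $f\in C([0,T];\cH)$ and $\frac d{dt}\|f\|_\cH^2=2\Re(h,f)_\cH$.

(2) For $f_0\in\cH$ and $g\in L^2(0,T;\cV')$, the problem
\begin{equation}\label{lin}
f_t=Bf+g,\qquad f|_{t=0}=f_0
\end{equation}
has a unique weak solution $f\in L^2(0,T;\cV)$, and
\begin{equation}\label{en}
\|f(t)\|_\cH^2+2\nu_0\int_0^t\|f^\perp\|_\cV^2\,dr\le\|f_0\|_\cH^2+2\Re\int_0^t(g,f)_\cH\,dr.
\end{equation}
\end{Lem}

\begin{proof}
Take a real $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and let $\chi_n=\chi(v/n)\chi(D_x/n)$. These operators commute with $v\cdot\nabla_x$. They are uniformly bounded on $\cV$, $\cH$ and $\cV'$, and tend strongly to $I$ there because $\Sch$ is dense. Moreover, $v\cdot\nabla_x\chi_n$ is bounded and skew-adjoint on $\cH$.

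1. For $J=\chi_n$ or $J=\chi_n-\chi_l$, (a) applies to $Jf$ and gives $\frac d{dt}\|Jf\|_\cH^2=2\Re(Jh,Jf)_\cH$. Hence
\[
\sup_{[0,T]}\|Jf\|_\cH^2\le T^{-1}\|Jf\|_{L^2(0,T;\cH)}^2+2\|Jh\|_{L^2(0,T;\cV')}\|Jf\|_{L^2(0,T;\cV)}.
\]
So $\chi_nf$ is Cauchy in $C([0,T];\cH)$, and the identity passes to the limit.

2. By \eqref{Acoer}, (b) applies to $M=v\cdot\nabla_x\chi_n-L$. By (a) and Gronwall's inequality, the solutions are bounded in $L^2(0,T;\cV)$ uniformly in $n$. Any weak limit solves \eqref{lin}. Part (1) and \eqref{coer} give \eqref{en}, which implies uniqueness.
\end{proof}

Taking $g=0$ defines the strongly continuous contraction semigroup $e^{tB}$ on $\cH$. By uniqueness, the semigroups for different $m$ are consistent.

\begin{Rem}\label{same}
Let $m=0$. If $\psi\in\cV$ and $B\psi\in\cH$, then $\psi+\int_0^te^{rB}B\psi\,dr$ solves $f_t=Bf$, so it equals $e^{tB}\psi$. Thus the generator of $e^{tB}$ is defined at $\psi$ and takes the value $B\psi$. In particular it extends the closure of $B$ used in \cite{Deng}. One generator cannot properly extend another, so $e^{tB}$ and $X$ have the same meaning here as in the statements of \cite{Deng}.
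\end{Rem}

\subsection{Resolvent estimate}
The next lemma is the key step.

\begin{Lem}\label{key}
Let $\Re\lambda>0$, $\xi\in\R^d$ and $\rho=(|\lambda|^2+|\xi|^2)^{1/2}$. Suppose that $u\in V$ and $g\in V'$ satisfy
\begin{equation}\label{res}
(\lambda+iv\cdot\xi)u=Lu+g
\end{equation}
in $\Sch'(\R^d)$. Then
\begin{equation}\label{macro}
\|u\|_V\lesssim(1+\rho^{-1})\|u^\perp\|_V+\rho^{-1}\|g\|_{V'}.
\end{equation}
If in addition $Pg=0$, then
\begin{equation}\label{full}
\|u\|_V\lesssim(1+\rho^{-1})\|g\|_{V'}.
\end{equation}
\end{Lem}

\begin{proof}
1. Put $\ell(v)=(\lambda+iv\cdot\xi)/\rho$, an affine function whose coefficient vector has length one. A product of nonzero polynomials is nonzero, so $\ell\psi\ne0$ for all such $\ell$ and all nonzero $\psi\in\Ker L$. By compactness of finite dimensional unit spheres,
\begin{equation}\label{finite}
\|\psi\|_V+\|\ell\psi\|_V+\||\ell|^2\psi\|_\Lv\lesssim\|\ell\psi\|_\Lv,\qquad\psi\in\Ker L,
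\end{equation}
uniformly in $\ell$. Take $\psi=Pu$ and test \eqref{res} against the Schwartz function $\rho^{-1}\ell\psi$:
\[
\|\ell\psi\|_\Lv^2=-(u^\perp,|\ell|^2\psi)_\Lv+\rho^{-1}(Lu^\perp+g,\ell\psi)_\Lv.
\]
By \eqref{finite},
\[
\|Pu\|_V\lesssim\|\ell\psi\|_\Lv\lesssim\|u^\perp\|_\Lv+\rho^{-1}\big(\|u^\perp\|_V+\|g\|_{V'}\big),
\]
which proves \eqref{macro}.

2. Multiply \eqref{res} by $\chi(v/n)$, pair with $u$ and take real parts. The transport term drops out. Letting $n\to\infty$ and using \eqref{coer}, we get $\nu_0\|u^\perp\|_V^2\le\Re(g,u)_\Lv$. If $Pg=0$, the right side equals $\Re(g,u^\perp)_\Lv$. Hence $\nu_0\|u^\perp\|_V\le\|g\|_{V'}$, and \eqref{full} follows from \eqref{macro}.
\end{proof}

\section{Global existence for hard potential}\label{sec3}

In this section $m>d/2$. Solutions and sources are measured in the Banach spaces
\[
Y=C_b([0,\infty);\cH)\cap L^2(0,\infty;\cV),\qquad
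E=L^2(0,\infty;\cV')\cap L^1((0,\infty)\times\R^d_x;V').
\]

\subsection{Estimate on the nonlinear term}
By \eqref{tri},
\[
\|\widehat{\Gamma(f,g)}(\xi)\|_{V'}\lesssim\int\|\widehat f(\xi-\zeta)\|_\Lv\|\widehat g(\zeta)\|_V\,d\zeta.
\]
Since $\la\xi\ra^m\lesssim\la\xi-\zeta\ra^m+\la\zeta\ra^m$ and $\la\xi\ra^{-m}\in L^2$, Young's inequality gives
\begin{equation}\label{alg}
\|\Gamma(f,g)\|_{\cV'}\lesssim\|f\|_\cH\|g\|_\cV.
\end{equation}
Also, by \eqref{tri} and the Cauchy--Schwarz inequality in $(t,x)$, the norm of $\Gamma(f,g)$ in $L^1_{t,x}(V')$ is at most $C\|f\|_{L^2(0,\infty;\cV)}\|g\|_{L^2(0,\infty;\cV)}$. Therefore
\begin{equation}\label{bil}
\|\Gamma(f,g)\|_E\lesssim\|f\|_Y\|g\|_Y.
\end{equation}

\subsection{Estimate on the linear equation}

\begin{Lem}\label{linear}
If $f_0\in X$, $g\in E$ and $Pg=0$, the solution of \eqref{lin} satisfies $\|f\|_Y\lesssim\|f_0\|_X+\|g\|_E$.
\end{Lem}

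\begin{proof}
1. As $(g,f)_\cH=(g,f^\perp)_\cH$, inequality \eqref{en} gives
\begin{equation}\label{en2}
\|f\|_{L^\infty(0,\infty;\cH)}+\|f^\perp\|_{L^2(0,\infty;\cV)}\lesssim\|f_0\|_\cH+\|g\|_E.
\end{equation}
When $g=0$, the remaining term satisfies $\|Pf\|_{L^2(0,\infty;\cV)}\lesssim\|f\|_{L^2(0,\infty;\cH)}\le\|f_0\|_X$ by the definition of $X$. By linearity we may now assume $f_0=0$.

2. Let $\varepsilon>0$. Extend $e^{-\varepsilon t}f$ and $e^{-\varepsilon t}g$ by zero to $t<0$, and let $\tilde f(\tau,\xi)$ and $\tilde g(\tau,\xi)$ be their Fourier transforms in $(t,x)$. By \eqref{en2}, $e^{-\varepsilon t}f\in L^2(\R;\cV)$. Since $f_0=0$, the pair $(\tilde f,\tilde g)$ solves \eqref{res} with $\lambda=\varepsilon+i\tau$ for almost every $(\tau,\xi)$. Apply \eqref{full} and separate the region $\tau^2+|\xi|^2\le1$:
\[
\iint\la\xi\ra^{2m}\|\tilde f\|_V^2\,d\tau d\xi
\lesssim\iint\la\xi\ra^{2m}\|\tilde g\|_{V'}^2\,d\tau d\xi
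+\sup_{\tau,\xi}\|\tilde g\|_{V'}^2\iint_{\tau^2+|\xi|^2\le1}\frac{d\tau d\xi}{\tau^2+|\xi|^2}.
\]
The last integral is finite because $d+1\ge3$, and $\|\tilde g\|_{V'}\le\|g\|_{L^1_{t,x}(V')}$. By Plancherel's identity, $\|e^{-\varepsilon t}f\|_{L^2(0,\infty;\cV)}\lesssim\|g\|_E$ uniformly in $\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
1. For $h\in Y$, let $\Phi(h)$ solve \eqref{lin} with $g=\Gamma(h,h)$. Since $P\Gamma(h,h)=0$, Lemma \ref{linear} and \eqref{bil} give a constant $C_1$ such that
\begin{align*}
\|\Phi(h)\|_Y&\le C_1\|f_0\|_X+C_1\|h\|_Y^2,\\
\|\Phi(h_1)-\Phi(h_2)\|_Y&\le C_1(\|h_1\|_Y+\|h_2\|_Y)\|h_1-h_2\|_Y.
\end{align*}
If $\varepsilon_0\le1/(8C_1^2)$, then $\Phi$ is a contraction of the ball $\|h\|_Y\le2C_1\|f_0\|_X$. Its fixed point $f$ is the required solution.

2. Let $f_1\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$ be another weak solution. Then $h=f-f_1$ solves \eqref{lin} with zero initial data and source $\Gamma(f,h)+\Gamma(h,f_1)\in L^2(0,T;\cV')$. By Lemma \ref{energy}(1), \eqref{Acoer} and \eqref{alg}, there are $c,C>0$ such that
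\[
\frac d{dt}\|h\|_\cH^2+c\|h\|_\cV^2\le2\|h\|_\cH^2+C\varepsilon_0\|h\|_\cV^2+C\|f_1\|_\cV\|h\|_\cH\|h\|_\cV.
\]
Choose $\varepsilon_0$ so that also $C\varepsilon_0\le c/2$. Then $\frac d{dt}\|h\|_\cH^2\lesssim(1+\|f_1\|_\cV^2)\|h\|_\cH^2$, and Gronwall's inequality gives $h=0$.
\end{proof}

\section{Regularizing estimate for the linearized equation}\label{sec4}

We turn to Theorem \ref{reg}. For fixed $\xi$, Lemma \ref{energy} and its proof remain valid with $\cV$, $\cH$, $v\cdot\nabla_x$ replaced by $V$, $\Lv$, $iv\cdot\xi$. Let $S_\xi(t)$ be the resulting contraction semigroup on $\Lv$. By uniqueness, $\widehat{e^{tB}f}(\xi)=S_\xi(t)\widehat f(\xi)$ for almost every $\xi$.

\subsection{Large time}

\begin{Lem}\label{decay}
Let $\xi\ne0$ and $\omega=\min\{1,|\xi|^2\}$. There are $C,c>0$, independent of $\xi$, such that
\[
\int_0^\infty\|S_\xi(t)u_0\|_\Lv^2\,dt\le\frac C\omega\|u_0\|_\Lv^2,\qquad
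\|S_\xi(t)u_0\|_\Lv\le2e^{-c\omega t}\|u_0\|_\Lv.
\]
\end{Lem}

\begin{proof}
The Laplace transform of $u(t)=S_\xi(t)u_0$ at $\lambda=\varepsilon+i\tau$ solves \eqref{res} with $g=u_0$. Square \eqref{macro}, integrate in $\tau$ and let $\varepsilon\to0$. With \eqref{en}, this gives
\[
\int_0^\infty\|u\|_V^2\,dt\lesssim(1+|\xi|^{-2})\int_0^\infty\|u^\perp\|_V^2\,dt+\|u_0\|_\Lv^2\int_\R\frac{d\tau}{\tau^2+|\xi|^2}\lesssim\frac1\omega\|u_0\|_\Lv^2.
\]
The second bound follows as in Datko's theorem \cite{Datko}. Since $\|u(t)\|_\Lv$ is nonincreasing, $t\|u(t)\|_\Lv^2\le C\omega^{-1}\|u_0\|_\Lv^2$. So $S_\xi(4C/\omega)$ has norm at most $1/2$, and we iterate.
\end{proof}

\subsection{Wave packets}\label{secWP}
For $Z=(y,\eta)\in\R^{2d}$, put $dZ=(2\pi)^{-d}dyd\eta$ and
\[
\pi_Zh(v)=e^{i\eta\cdot v}h(v-y),\qquad\varphi=\mu^{1/2},\qquad\varphi_Z=\pi_Z\varphi,\qquad Wf(Z)=(f,\varphi_Z)_\Lv.
\]
By Plancherel's identity, $W:\Lv\to L^2(dZ)$ is an isometry. Let $L^2_\pm$ be the spaces with norms $\|G\|_\pm=\|a^{\pm1/2}G\|_{L^2(dZ)}$. Then
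\begin{equation}\label{mod}
V=\{f\in\Lv:Wf\in L^2_+\},\qquad\|f\|_V\approx\|Wf\|_+.
\end{equation}
Indeed, this is the description of $H(a^{1/2})$ by a partition of unity in \cite[Section 2.6]{Lerner}, applied to the Gaussian symbols of the projections onto the $\varphi_Z$; see also \cite{GT}.

For $N,R\ge1$, call a positive function $q$ on $\R^{2d}$ \emph{$(N,R)$-slow} if
\[
q(Z')\le(1+|Z-Z'|/R)^Nq(Z)\quad\text{for all }Z,Z'.
\]
This property is preserved by translations, by sums and integrals, and by the truncation $\min\{q,n\}$. Write
\begin{equation}\label{Theta}
a(Z)=\la y\ra^\gamma|\Theta(Z)|^{2s}+K_0\la y\ra^{\gamma+2s},\qquad\Theta(Z)=(1,y,\eta,y\wedge\eta).
\end{equation}
Since $\la y\ra$ is $(1,1)$-slow and $|\Theta|$ is $(2,1)$-slow, $a$ is $(N_0,1)$-slow with $N_0=|\gamma|+4$. For $h\in\Sch$, the function $Wh$ decreases rapidly and $|W\pi_Zh|=|Wh(\cdot-Z)|$. Hence
\begin{equation}\label{packet}
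\|\pi_Zh\|_V\le C_h\,a(Z)^{1/2}.
\end{equation}

\begin{Lem}\label{diag}
For every integer $n\ge0$,
\[
|(L\varphi_Z,\varphi_{Z'})_\Lv|\le C_n\,a(Z)^{1/2}a(Z')^{1/2}\la Z-Z'\ra^{-n}.
\]
The same bound holds for $A$.
\end{Lem}

\begin{proof}
Fix $j$ and let $D=\mu^{-1/2}\partial_{v_j}\mu^{1/2}=\partial_{v_j}-v_j/2$. Since $Q$ commutes with translations, $\partial_{v_j}$ obeys the Leibniz rule on $Q$. Therefore
\begin{equation}\label{Leib}
D\Gamma(f,g)=\Gamma(Df,g)+\Gamma(f,Dg),\qquad f,g\in\Sch.
\end{equation}
Let $z=y_j/2-i\eta_j$, and define $z'$ from $Z'$ in the same way. Direct computation gives $(D+z)\pi_Z=\pi_ZD$ and $D^*\varphi=0$. Hence $(D+z')^*\varphi_{Z'}=0$, and
\[
(z-z')^n(L\varphi_Z,\varphi_{Z'})_\Lv=\big((D+z)^nL\varphi_Z,\varphi_{Z'}\big)_\Lv.
\]
By \eqref{Leib},
\[
(D+z)^nL\varphi_Z=\sum_{l=0}^n\binom nl\Big(\Gamma(D^l\varphi,\pi_ZD^{n-l}\varphi)+\Gamma(\pi_ZD^{n-l}\varphi,D^l\varphi)\Big).
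\]
By \eqref{tri} and \eqref{packet}, this has norm at most $C_na(Z)^{1/2}$ in $V'$, while $\|\varphi_{Z'}\|_V\lesssim a(Z')^{1/2}$. Choosing $j$ with $|z-z'|\gtrsim|Z-Z'|$, and using also the case $n=0$, gives the bound for $L$. It extends to $A=I-L$ because $a\ge1$ and $|(\varphi_Z,\varphi_{Z'})_\Lv|$ is a Gaussian in $Z-Z'$.
\end{proof}

\begin{Lem}\label{pos}
For every $N\ge1$ there is $R=R(N)$ such that, for all bounded $(N,R)$-slow $q$ and all $f\in V$,
\[
\Re\int q\,(WAf)\,\overline{Wf}\,dZ\ge0.
\]
\end{Lem}

\begin{proof}
The operator $\Pi=WW^*$ has kernel $(\varphi_Z,\varphi_{Z'})_\Lv$, so it is bounded on $L^2_+$ by Schur's test. Thus $W^*:L^2_+\to V$ and its adjoint $W:V'\to L^2_-$ are bounded. The operator $\cA=WAW^*:L^2_+\to L^2_-$ has kernel $(A\varphi_Z,\varphi_{Z'})_\Lv$.

Put $G=Wf$ and $w=q^{1/2}$, so that $\Pi G=G$ and $\cA G=WAf$. We have
\[
|w(Z')/w(Z)-1|\le(1+|Z-Z'|/R)^N-1\le R^{-1}(1+|Z-Z'|)^N.
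\]
Lemma \ref{diag} and Schur's test therefore bound the commutators with $w$:
\[
\|[w,\Pi]G\|_++\|[w,\cA]G\|_-\le C_NR^{-1}\|wG\|_+.
\]
Let $h=W^*(wG)\in V$. Then $Wh=wG-[w,\Pi]G$, so $\|Wh\|_+\ge\frac12\|wG\|_+$ when $R\ge2C_N$. By \eqref{Acoer} and \eqref{mod}, for some $c>0$ independent of $q$ and $R$,
\[
\Re(w\cA G,wG)_{L^2(dZ)}=(Ah,h)_\Lv+\Re([w,\cA]G,wG)_{L^2(dZ)}\ge(c-C_NR^{-1})\|wG\|_+^2.
\]
It remains to take $R$ large.
\end{proof}

\subsection{Short time}

\begin{Lem}\label{smooth}
Uniformly in $\xi\in\R^d$,
\begin{align}
\|S_\xi(t)u_0\|_V&\lesssim t^{-1/2}\|u_0\|_\Lv,&&0<t\le1,\label{gain}\\
\|\la Z\ra^NWS_\xi(t)u_0\|_{L^2(dZ)}&\le C_Ne^t\la t\xi\ra^N\|\la Z\ra^NWu_0\|_{L^2(dZ)},&&t\ge0,\ N\ge1.\label{prop}
\end{align}
\end{Lem}

\begin{proof}
1. The function $u=e^{-t}S_\xi(t)u_0$ solves $u_t+iv\cdot\xi u=-Au$. Let $\Xi=(0,\xi)$ and $G(t,Z)=(Wu(t))(Z-t\Xi)$. Testing the equation against $\varphi_{Z-t\Xi}=e^{-itv\cdot\xi}\varphi_Z$ gives
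\[
\partial_tG(t,Z)=-(WAu(t))(Z-t\Xi).
\]
Since $u\in L^2(0,T;V)$, the product $\overline G\,\partial_tG$ is integrable on $(0,T)\times\R^{2d}$.

Let $q(t,Z)$ be $C^1$ and nondecreasing in $t\ge0$, and $(N,R(N))$-slow in $Z$ for each $t>0$. With $q_n=\min\{q,n\}$, Lemma \ref{pos} shows that $\Re\int q_n\overline G\,\partial_tG\,dZ\le0$ for almost every $t$. Integrate $\partial_t(q_n|G|^2)$, use $0\le\partial_tq_n\le\partial_tq$, and let $n\to\infty$:
\begin{equation}\label{weighted}
\int q(t)|G(t)|^2\,dZ\le\int q(0)|Wu_0|^2\,dZ+\int_0^t\!\!\int\partial_rq(r)\,|G(r)|^2\,dZdr.
\end{equation}
The choice $q=(1+|Z|/R(2N))^{2N}$, with $2N$ in place of $N$, proves \eqref{prop}.

2. Now let $R=R(N_0)$ and
\[
q(t,Z)=\int_0^ta\big((Z-r\Xi)/R\big)\,dr.
\]
This weight is $(N_0,R)$-slow. As $R$ is fixed, $a(\cdot/R)\approx a$. For $t\le1$, it follows from \eqref{weighted}, \eqref{mod} and \eqref{en} that
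\[
\int\Big(\int_0^ta(Z+r\Xi)\,dr\Big)|Wu(t)|^2\,dZ\lesssim\int_0^t\|u\|_V^2\,dr\lesssim\|u_0\|_\Lv^2.
\]
The map $\Theta$ in \eqref{Theta} is affine in $\eta$, so $\Theta(Z)=2\Theta(Z+r\Xi)-\Theta(Z+2r\Xi)$. Hence $a(Z)\lesssim a(Z+r\Xi)+a(Z+2r\Xi)$. Integration over $0<r<t/2$ gives $ta(Z)\lesssim\int_0^ta(Z+r\Xi)\,dr$, and \eqref{gain} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
1. By Lemma \ref{energy}(1), polarization and the symmetry of $L$, the quantity $(S_\xi(r)u_0,S_{-\xi}(t-r)h)_\Lv$ is constant in $r\in[0,t]$. Thus $S_\xi(t)^*=S_{-\xi}(t)$, and \eqref{gain} gives by duality $\|S_\xi(t)u_0\|_\Lv\lesssim t^{-1/2}\|u_0\|_{V'}$ for $t\le1$. Write $S_\xi(t)=S_\xi(r)S_\xi(t-2r)S_\xi(r)$ with $r=\min\{t,1\}/2$. Applying Lemma \ref{decay} to the middle factor, we obtain
\begin{equation}\label{modewise}
\|S_\xi(t)u_0\|_V\lesssim(1+t^{-1})\,e^{-c\min\{1,|\xi|^2\}t}\,\|u_0\|_{V'}.
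\end{equation}

2. Take $u_0=\widehat f(\xi)$ in \eqref{modewise}, square, and integrate against $\la\xi\ra^{2m}d\xi$. Let $\kappa=c/2$. If $t\le1$, the result is bounded by the first term in the theorem. If $t\ge1$, so is the contribution of $|\xi|\ge1$. For $t\ge1$ and $|\xi|\le1$ we use $\|\widehat f\|_{V'}\approx\|\widehat{\Lambda f}\|_\Lv$. The H\"older and Hausdorff--Young inequalities give, for almost every $v$,
\[
\int e^{-2c|\xi|^2t}|\widehat{\Lambda f}|^2\,d\xi
\le\Big(\int e^{-2c|\xi|^2t}\,d\xi\Big)^{\frac2p-1}\|\widehat{\Lambda f}\|_{L^{p'}_\xi}^2
\le Ct^{-\frac d2(\frac2p-1)}\|\Lambda f\|_{L^p_x}^2,
\]
uniformly in $p\in[1,2]$. Integration in $v$ produces the second term.

3. Let $\mathcal D$ be the Fr\'echet space of $f$ with $\la\xi\ra^N\la Z\ra^NW\widehat f\in L^2(d\xi dZ)$ for all $N$. Equivalently, all derivatives of $f$ in $(x,v)$ belong to $L^2_{x,v}$ with every polynomial weight in $v$. By Lemma \ref{diag} and Schur's test, $\|Lh\|_\Lv\lesssim\|aWh\|_{L^2(dZ)}$, so $B:\mathcal D\to L^2_{x,v}$ is continuous. By Remark \ref{same}, the generator of $e^{tB}$ equals $B$ on $\mathcal D$, and by \eqref{prop}, $e^{tB}\mathcal D\subset\mathcal D$. A subspace of the domain of a generator that is invariant under the semigroup and dense in the ambient space is a core \cite[Proposition II.1.7]{EN}. So $\mathcal D$ is a core. Since $\Sch(\R^{2d})$ is dense in $\mathcal D$, it is a core too.
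\end{proof}

\section{Appendix}\label{sec5}

\subsection{Equivalence of the dissipation norms}
Put $\beta=\gamma+2s$ and $|h|_y=(|h|^2+(h\cdot y)^2)^{1/2}$. The norm used in \cite{GS} is
\begin{gather*}
|f|_{N^{s,\gamma}}^2=\|\la v\ra^{\beta/2}f\|_\Lv^2+\iint K(v,v')|f(v)-f(v')|^2\,dvdv',\\
K(v,v')=(\la v\ra\la v'\ra)^{\frac{\beta+1}2}\,\mathsf d^{-d-2s}\,\mathbf 1_{\mathsf d\le1},\qquad\mathsf d=|v-v'|_{(v+v')/2}.
\end{gather*}
The following lemma uses only the definitions at the start of Section \ref{secWP}. It transfers \eqref{coer} and \eqref{tri} from \cite{GS} to $\Sch$ with the norm of $V$, and then to $V$ by density.

\begin{Lem}\label{norms}
For $d\ge2$ and $f\in\Sch(\R^d)$, we have $|f|_{N^{s,\gamma}}\approx\|f\|_V$.
\end{Lem}

\begin{proof}
Write $|h|_y=|M_yh|$ with $M_y=(I+y\otimes y)^{1/2}$. Then
\begin{equation}\label{My}
\det M_y=\la y\ra,\qquad|M_y^{-1}\eta|^2=\frac{|\eta|^2+|y\wedge\eta|^2}{\la y\ra^2},\qquad|h|_y\le(1+|y-y'|)|h|_{y'}.
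\end{equation}

1. Take a real $\psi\in C_c^\infty(\{|v|<1\})$ with $\|\psi\|_\Lv=1$, and let $\psi_y=\psi(\cdot-y)$ and $f_y=\psi_yf$. Then
\[
\int|f_y(v)-f_y(v')|^2\,dy=|f(v)-f(v')|^2+\Re\big(f(v)\overline{f(v')}\big)\int|\psi_y(v)-\psi_y(v')|^2\,dy.
\]
The last integral is $O(|v-v'|^2)$, and $\int K(v,v')|v-v'|^2\,dv'\lesssim\la v\ra^\beta$ by \eqref{My}. So $|f|_{N^{s,\gamma}}^2$ and $\int|f_y|_{N^{s,\gamma}}^2\,dy$ differ by $O(\|\la v\ra^{\beta/2}f\|_\Lv^2)$. Both are at least $\|\la v\ra^{\beta/2}f\|_\Lv^2$, hence they are comparable.

2. For $r>0$ let
\[
I_r(y)=\la y\ra^\beta\|f_y\|_\Lv^2+\la y\ra^{\beta+1}\int_{|h|_y\le r}\frac{\|f_y(\cdot+h)-f_y\|_\Lv^2}{|h|_y^{d+2s}}\,dh.
\]
If $|v-v'|\le1$ and $f_y(v)\ne f_y(v')$, then $(v+v')/2$ is within $3/2$ of $y$. By \eqref{My}, it follows that $I_{1/3}(y)\lesssim|f_y|_{N^{s,\gamma}}^2\lesssim I_3(y)$. For fixed $r$,
\[
1+\int_{|h|\le r}|e^{ih\cdot\zeta}-1|^2|h|^{-d-2s}\,dh\approx\la\zeta\ra^{2s}.
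\]
Plancherel's identity and the substitution $h\mapsto M_y^{-1}h$ therefore give
\[
I_r(y)\approx\int\la y\ra^\beta\la M_y^{-1}\eta\ra^{2s}|(f,\pi_Z\psi)_\Lv|^2\,d\eta.
\]
By \eqref{My}, the weight here is comparable to $a(Z)$. Thus $|f|_{N^{s,\gamma}}^2\approx\int a(Z)|(f,\pi_Z\psi)_\Lv|^2\,dZ$.

3. The transforms $Wf$ and $Z\mapsto(f,\pi_Z\psi)_\Lv$ are both isometries on $\Lv$. So each is obtained from the other by an integral operator whose kernel has modulus $|(\pi_Z\psi,\varphi_{Z'})_\Lv|$. This decreases rapidly in $Z-Z'$. By Schur's test the two transforms have equivalent norms in $L^2_+$, and \eqref{mod} completes the proof.
\end{proof}

\subsection{The constant \texorpdfstring{$K_0$}{K0}}\label{secK0}
The spaces $H(a^{\pm1/2})$ do not depend on $K_0$. We recall the argument of \cite{AHL} showing that the quantizations of $a^{\pm1/2}$ are invertible when $K_0$ is large. Here $S(q)$ is the class of symbols all of whose derivatives are $O(q)$.

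In \eqref{Theta}, every derivative of $\Theta$ is $O(|\Theta|)$, and those involving $\eta$ are $O(\la y\ra)$. Moreover,
\[
\la y\ra^{\gamma+1}|\Theta|^{2s-1}\le\la y\ra^{\gamma+s}|\Theta|^s\le K_0^{-1/2}a.
\]
Hence $a^{\pm1/2}\in S(a^{\pm1/2})$ and $\partial_\eta a^{\pm1/2}\in S(K_0^{-1/2}a^{\pm1/2})$, uniformly in $K_0\ge1$. Also, $a$ is $(N_0,1)$-slow for every $K_0$. In the first order composition formula \cite[Chapter 2]{Lerner}, each remainder term contains an $\eta$-derivative of one factor. So, in either quantization and in either order, the product of the operators with symbols $a^{1/2}$ and $a^{-1/2}$ has symbol $1+O(K_0^{-1/2})$ in $S(1)$. For large $K_0$, a Neumann series inverts these products on $\Lv$ and on $H(a^{\pm1/2})$. This gives the isomorphisms stated in the Introduction.

\end{document}
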